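\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Fully nonlinear KdV-type equations]{Sharp large data local well-posedness for fully nonlinear KdV-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35G25}

\begin{document}

\begin{abstract}
We study the equation
\[u_t+F(u,u_x,u_{xx},u_{xxx})=0\]
on the line, where $F$ is an arbitrary smooth function with linear part $u_{xxx}$. For real data of any size that have nondegenerate dispersion and satisfy a Mizohata-type condition, we prove local well-posedness in $H^s$ for every $s\geq\frac{17}4$, with Lipschitz dependence in $H^1$. The previous general result, due to Akhunov-Ambrose-Wright, is in $H^7$. The exponent $\frac{17}4$ is optimal in the sense that below it Lipschitz dependence can fail in every Sobolev norm. For quasilinear equations such as the $K(m,n)$ equations on a positive background, the method gives local well-posedness for $s\geq\frac54$.
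\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the fully nonlinear equation
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}u_t+F(u,u_x,u_{xx},u_{xxx})=0,\qquad u\colon\R\times\R\to\R,\vspace{3pt}\\ u(0)=u_0,\end{array}\right.
\end{equation}
where $F=F(z_0,z_1,z_2,z_3)$ is smooth and $F(z)=z_3+O(|z|^2)$ as $z\to0$. No further structure is assumed. We write $U=(u,u_x,u_{xx},u_{xxx})$ and $F_j=\partial F/\partial z_j$.

Two restrictions on the data are visible in the linearized equation
\begin{equation}\label{eq:lin}
\psi_t+a_3\psi_{xxx}+a_2\psi_{xx}+a_1\psi_x+a_0\psi=g,\qquad a_j=F_j(U).
\end{equation}
The dispersion $a_3$ should not vanish. Also, short waves are amplified at a rate $a_2/a_3$ per unit length, so $L^2$ well-posedness in both time directions calls for a Mizohata-type condition: $a_2/a_3$ should have a bounded primitive (see \cite{A2}). We therefore put $\mu=F_2/F_3$, and let $\cD_R$ be the set of real functions $u_0$ such that
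\[
\|u_0\|_{H^{17/4}}\leq R,\qquad F_3(U_0)\geq\frac1R,\qquad\sup_{x_1<x_2}\Big|\int_{x_1}^{x_2}\mu(U_0)\,dx\Big|\leq R.
\]
Under the first two conditions, Taylor's formula gives
\begin{equation}\label{eq:miz}
\int_{x_1}^{x_2}\mu(U_0)\,dx=F_{02}(0)\int_{x_1}^{x_2}u_0\,dx+O_R(1).
\end{equation}
So the last condition is no restriction unless $F$ contains the monomial $uu_{xx}$, and in that case it asks for $u_0$ to have a bounded primitive. Pilod \cite{P} showed that this monomial obstructs smooth dependence in every $H^s$.

For semilinear equations with polynomial nonlinearity, Kenig-Ponce-Vega \cite{KPV2} solved the large data problem in weighted spaces. Harrop-Griffiths \cite{H1}, adapting ideas of Marzuola-Metcalfe-Tataru \cite{MMT}, replaced the weights by a translation invariant space $l^1H^s\subset L^1$ with $s>\frac92$. In \cite{H2} he worked in $H^s$ when $uu_{xx}$ is absent. Lower regularities are known for particular nonlinearities; see Hirayama-Kinoshita-Okamoto \cite{HKO}, who use data with bounded primitives, and Chen-Chen-Wang \cite{CCW}.

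When the dispersion depends on the solution, the general theory rests on energy methods. Following Craig-Kappeler-Strauss \cite{CKS} and Akhunov \cite{A1}, Akhunov-Ambrose-Wright \cite{AAW} proved well-posedness of \eqref{eq:main} in $H^7$, under a hypothesis that excludes $uu_{xx}$. For quasilinear Hamiltonian equations on the circle, Iandoli \cite{I} obtained $s>\frac92$. In contrast, for cubic quasilinear Schr\"odinger equations on the line with small data, Ifrim-Tataru \cite{IT} have found the sharp threshold. Our main result determines the corresponding threshold for \eqref{eq:main}. It includes the endpoint, and allows large data and quadratic terms.

\begin{theorem}\label{thm:main}
For every $R\geq1$ there exist $T,C>0$ and a map that assigns to each $u_0\in\cD_R$ a solution $u$ of \eqref{eq:main} on $[-T,T]$, with $u(t)\in\cD_C$, and has the following properties.

a) For every $s\geq\frac{17}4$ it is continuous from $\cD_R\cap H^s$, with the $H^s$ topology, to $C([-T,T],H^s)$.

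b) Any two of these solutions satisfy
\begin{equation}\label{est:lip}
\sup_{|t|\leq T}\|u(t)-\tilde u(t)\|_{H^1}\leq C\|u_0-\tilde u_0\|_{H^1}.
\end{equation}

c) If $u_0\in H^\infty$, then $u$ is the only solution in $C([-T,T],H^\infty)$. In general, $u$ is the limit of the smooth solutions whose data are the frequency truncations of $u_0$.
\end{theorem}

This is what we mean by well-posedness. As in \cite{IT}, rough solutions are unique as limits of smooth ones, and the dependence is Lipschitz in a weaker norm. The solutions are classical, since $H^{17/4}\subset C^3$. The next theorem shows that the exponent cannot be lowered, whichever Sobolev norm is used in \eqref{est:lip}.

\begin{theorem}\label{thm:sharp}
Let $F(z)=z_3/\sqrt{1+z_3^2}$, and let $s<\frac{17}4$, $r\in\R$ and $t\neq0$. There are global Schwartz solutions $u_n,\tilde u_n$ of \eqref{eq:main}, with data tending to zero in $H^s\cap W^{3,\infty}$, such that
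\[
\frac{\|u_n(t)-\tilde u_n(t)\|_{H^r}}{\|u_n(0)-\tilde u_n(0)\|_{H^r}}\longrightarrow\infty.
\]
\end{theorem}

In Theorem \ref{thm:main} the coefficient $a_3$ has $\frac54$ derivatives. In many models it depends on $u$ alone, and the equation has the form
\begin{equation}\label{eq:quasi}
u_t+\alpha(u)u_{xxx}+\beta(u)u_xu_{xx}+\gamma(u)u_x^3+\kappa(u)u_x=0.
\end{equation}
This class contains the Hamiltonian quasilinear KdV equation of \cite{M} and, after subtracting a positive constant background, the Harry Dym and $K(m,n)$ equations. Well-posedness for equations of this form was proved in $H^4$ in \cite{AW,M}, and the method of \cite{I} gives $s>\frac72$ in the periodic Hamiltonian case.

\begin{theorem}\label{thm:quasi}
Let $\alpha>0$, $\beta$, $\gamma$, $\kappa$ be smooth on an open interval $J\ni0$. For every $R$ and every compact interval $J_0\subset J$ there exists $T>0$ such that \eqref{eq:quasi} has a solution on $[-T,T]$ whenever $\|u_0\|_{H^{5/4}}\leq R$ and $u_0(\R)\subset J_0$. On this set of data the solution map is continuous from $H^s$ to $C([-T,T],H^s)$ for every $s\geq\frac54$, and has property c) of Theorem \ref{thm:main}.
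\end{theorem}

The proof of Theorem \ref{thm:main} has two main steps. The first is algebraic. We flatten the leading coefficient using the variable $y=\int a_3^{-1/3}dx$, as in \cite{GHM}, and remove the second order term using the gauge $e^\Lambda$, $\Lambda=\frac13\int\mu\,dx$, as in \cite{KPV2,H1,HKO}. Applied to \eqref{eq:lin}, these transformations produce coefficients that are far too rough. However, all such terms cancel if we first differentiate \eqref{eq:lin} exactly once. Since $u_t$ solves \eqref{eq:lin} with $g=0$, one equation then governs both differences of solutions and the unknown $p=e^\Lambda u_{tx}$. (A weighted version of $u_{tx}$ was suggested for energy estimates in \cite{M}.) Up to lower order terms and variable coefficients, it reads
\[
(\partial_t+\partial_y^3+\Gamma\partial_y)p=p^2p_y,\qquad\Gamma=\int_{-\infty}^yp^3 .
\]
The right-hand side is that of the mKdV equation, and $u\in H^{17/4}$ corresponds to the Kenig-Ponce-Vega threshold $p\in H^{1/4}$ of \cite{KPV1}.

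The second step deals with $\Gamma$. It is rough and does not decay, so at frequency $N$ the term $\Gamma\partial_y$ can be treated as an error only for times of order $N^{-1}$. We keep it in the operator and prove a Strichartz estimate with no loss of derivatives. The proof starts from an interaction Morawetz identity, in which $\Gamma$ is harmless. We take this kind of identity from Planchon-Vega \cite{PV}, and its use with a supremum over translations from \cite{IT}. We apply it on frequency intervals of every length between $N^{-1/2}$ and $N$, and bound the resulting commutators by local smoothing.

Section 2 introduces the function spaces, Section 3 contains the change of variables, and Section 4 the dispersive estimates. The three theorems are proved in Sections 5, 6 and 7.

\begin{remark}
Theorem \ref{thm:sharp} concerns the class \eqref{eq:main} as a whole; particular equations can behave better, as Theorem \ref{thm:quasi} shows. It also does not rule out merely continuous dependence between the scaling exponent $\frac72$ and $\frac{17}4$. We make no claim of uniqueness among all solutions in $C([-T,T],H^{17/4})$.
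\end{remark}

\section{Spaces}

\subsection{Definitions}
In this section and in Section 4 the space variable is $y$. Space-time norms are taken over $[0,T]\times\R$ with $T\leq1$, and $L^qL^r=L^q_tL^r_y$. We call a function \emph{smooth} if it lies in $C^1([0,T],H^\infty)$. Functions denoted by $z$, $\tilde z$ are always smooth.

Let $S_N$, $N=1,2,4,\dots$, be Littlewood-Paley projections to $|\xi|\leq2$ for $N=1$ and to $N/2\leq|\xi|\leq2N$ otherwise. Put $z_N=S_Nz$. With a large absolute constant $C_0\in2^{\mathbb N}$, fixed in Lemma \ref{lem:bil}, we set
\[
z_{\ll N}=\sum_{K\leq N/C_0}z_K,\qquad z_{\sim N}=\sum_{N/C_0<K<C_0N}z_K,
\]
and $z_{\lesssim N}=z_{\ll N}+z_{\sim N}$, $z_{\gtrsim N}=z-z_{\ll N}$.

Let $\Gamma(t,y)$ be a real function, bounded together with its $y$-derivatives, such that
\begin{equation}\label{hyp:G}
\|\Gamma_y\|_{L^1L^\infty}\leq1,
\end{equation}
and let $L=\partial_t+\partial_y^3+\Gamma\partial_y$. Throughout, $\tau\in\{0\}\cup[\frac14,\infty)$ and $\bar\tau=\max\{\tau,\frac14\}$. We define
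\[
\|z\|_X=\|z\|_{L^\infty L^2}+\|Lz\|_{L^1L^2},\qquad\|z\|_{X^\tau}=\|z\|_X+\Big(\sum_NN^{2\tau}\|z_N\|_X^2\Big)^{\frac12}.
\]
We also need the weaker quantity
\[
[z]^2=\|z(0)\|_{L^2}^2+\|\bar z\,Lz\|_{L^1L^1}.
\]
Coefficients are measured in the Besov space $\cM^\tau=B^{\bar\tau}_{\infty,2}\subset L^\infty$. Bilinear interactions are measured by
\[
\cB(f,g)=\sup_{r\in\R}\|f\,g^r\|_{L^2L^2},\qquad g^r(t,y)=g(t,y+r).
\]
By Minkowski's inequality, $\cB(k*f,g)\leq\|k\|_{L^1}\cB(f,g)$ for any kernel $k=k(y)$.

\subsection{Estimates}
We use the standard product and composition bounds (see \cite[Chapter 2]{BCD})
\begin{equation}\label{est:prod}
\begin{aligned}
\|fg\|_{H^\tau}&\lesssim\|f\|_{L^\infty}\|g\|_{H^\tau}+\|f\|_{\cM^\tau}\|g\|_{L^2},\\
\|fg\|_{\cM^\tau}&\lesssim\|f\|_{L^\infty}\|g\|_{\cM^\tau}+\|f\|_{\cM^\tau}\|g\|_{L^\infty},\\
\|\phi(f)\|_{\cM^\tau}&\leq C(\phi,\|f\|_{L^\infty})(1+\|f\|_{\cM^\tau}),\qquad\phi\in C^\infty.
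\end{aligned}
\end{equation}
We also use that
\begin{equation}\label{est:balls}
\Big\|\sum_Nf^N\Big\|_{H^\sigma}^2\lesssim\sum_NN^{2\sigma}\|f^N\|_{L^2}^2
\end{equation}
if each $f^N$ has frequencies $|\xi|\sim N$, or if $\sigma>0$ and each $f^N$ has frequencies $|\xi|\lesssim N$.

All our linear estimates come from the identity
\begin{equation}\label{eq:density}
L|z|^2=3\partial_y|z_y|^2+2\re(\bar zLz)
\end{equation}
and its weighted form, which goes back to Kato \cite{K}:
\begin{equation}\label{eq:kato}
\frac d{dt}\int\Omega|z|^2+3\int\Omega_y|z_y|^2=\int(L\Omega+\Gamma_y\Omega)|z|^2+2\re\int\Omega\,\bar zLz .
\end{equation}

\begin{proposition}\label{prop:energy}
The following hold with constants independent of $\Gamma$.

a) We have $\|z\|_{L^\infty L^2}\lesssim[z]\lesssim\|z\|_X\lesssim\|z(0)\|_{L^2}+\|Lz\|_{L^1L^2}$.

b) If $k=Nk_0(N\cdot)$ with $k_0$ a fixed Schwartz function, then $\|k*z\|_X\lesssim\|z\|_X$.

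c) We have
\begin{equation}\label{est:energy}
\begin{aligned}
\|z\|_{X^\tau}\lesssim_\tau{}&\|z(0)\|_{H^\tau}+\|Lz\|_{L^1H^\tau}\\
&+\|\Gamma_y\|_{L^1\cM^0}\|z\|_{X^\tau}+\|\Gamma_y\|_{L^1\cM^\tau}\|z\|_X.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Part a) follows from \eqref{eq:kato} with $\Omega=1$, \eqref{hyp:G} and Gronwall's inequality. For b), we integrate by parts in
\[
[k*,\Gamma]z_y=\int k(r)\big(\Gamma(y-r)-\Gamma(y)\big)z_y(y-r)\,dr
\]
to get
\begin{equation}\label{est:comm}
\|[k*,\Gamma]z_y\|_{L^2}\leq(\|k\|_{L^1}+\|rk'\|_{L^1})\|\Gamma_y\|_{L^\infty}\|z\|_{L^2}.
\end{equation}
For c), we apply a) to each $z_N$ and estimate $[S_N,\Gamma]z_y$ in $L^2$ at fixed time. By \eqref{est:comm}, $z_{\sim N}$ contributes $O(\|\Gamma_y\|_{L^\infty}\|z_{\sim N}\|_{L^2})$. The part $z_{\ll N}$ interacts only with $\Gamma$ at frequency comparable to $N$, and contributes $O(\|(\Gamma_y)_{\sim N}\|_{L^\infty}\|z\|_{L^2})$. A piece $z_K$ with $K\geq C_0N$ interacts only with $\Gamma$ at frequency comparable to $K$, and contributes $O(K^{-1/4}\|\Gamma_y\|_{\cM^0}\|z_K\|_{L^2})$. Now multiply by $N^\tau$, sum, and integrate in time.
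\end{proof}

\section{Change of variables}

Let $u$ be a smooth solution of \eqref{eq:main} with $u_0\in\cD_R$ and $\inf a_3>0$, and put $w=u_{xxx}$. We write $\phi$ for any $C^\infty$ function on the open set $\{F_3>0\}$, evaluated at $U$. It may change from one occurrence to the next. The notation $\phi U$ or $\phi U^2$ means a finite sum of such functions, each multiplied by one or two components of $U$. These are exactly the functions that vanish to first or second order at the origin. For instance, $a_0,a_1,a_2$ have the form $\phi U$, and
\[
\partial_x\phi=\phi w_x+\phi U.
\]
We define two classes of expressions,
\[
\cQ:\ \phi w_x^2+\phi Uw_x+\phi U^2,\qquad\cC:\ \phi w_x^3+\phi Uw_x^2+\phi Uw_x+\phi U^2,
\]
and the operator $\cK=\partial_t+\partial_xa_3\partial_x^2$.

\begin{lemma}\label{lem:law}
For every $f\in C^\infty(\{F_3>0\})$ there are $q_f\in\cQ$ and $c_f\in\cC$ such that
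\[
\cK f(U)=\partial_xq_f+c_f.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:main}, the left-hand side equals
\[
E=-\sum_{j=0}^3f_j(U)\partial_x^jF(U)+\partial_x\big(a_3\partial_x^2f(U)\big).
\]
This is a polynomial in $w_x,w_{xx},w_{xxx}$ with coefficients $\phi$, and each monomial has at most three derivatives on $w$ in total. The two terms containing $w_{xxx}$ cancel. The part of $E$ that is linear in $u$ also vanishes, because $F(z)=z_3+O(|z|^2)$. Hence
\[
E=\phi_1w_xw_{xx}+\phi_2w_{xx}+\phi w_x^3+\phi w_x^2+\phi Uw_x+\phi U^2,\qquad\phi_2=\phi U.
\]
With $q_f=\frac12\phi_1w_x^2+\phi_2w_x$ we get
\[
E-\partial_xq_f=\phi w_x^3+\phi_3w_x^2+\phi Uw_x+\phi U^2.
\]
It remains to show that $\phi_3(0)=0$. The last identity is one between differential expressions in $x$. So we may substitute $\eps u$ for $u$, with $u\in C_c^\infty$ arbitrary, integrate in $x$, and compare the coefficients of $\eps^2$. On the left we obtain
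\[
-\tfrac12f_0(0)\int F''(0)[U,U]\,dx-\int f''(0)[U,\partial_x^3U]\,dx.
\]
The second integral vanishes because $f''(0)$ is symmetric. Thus $|\phi_3(0)|\,\|\partial_x^4u\|_{L^2}^2\lesssim\|u\|_{H^3}\|u\|_{H^4}$ for all $u\in C_c^\infty$, which forces $\phi_3(0)=0$.
\end{proof}

The absence of a term $w_x^2$ from $\cC$ will be essential in Proposition \ref{prop:multi}. By the lemma, there is a unique function $I_f(t,x)$ with $I_f(0,0)=0$ and
\begin{equation}\label{def:I}
\partial_xI_f=f(U),\qquad\partial_tI_f=-a_3\partial_x^2f(U)+q_f+\Gamma_f,\qquad\Gamma_f=\int_{-\infty}^xc_f.
\end{equation}
It satisfies
\begin{equation}\label{eq:KI}
\cK I_f=\Gamma_f+q_f+\partial_xa_3\,\partial_xf(U)\in\Gamma_f+\cQ.
\end{equation}
We make three choices of $f$:
\[
\begin{array}{lll}
f=F_3^{-1/3}:&\quad y=I_f,&\quad\Gamma=\Gamma_f,\\
f=\mu/3:&\quad\Lambda=I_f,&\quad\Theta=\Gamma_f,\\
f=|z|^2:&\quad\Omega=I_f.&
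\end{array}
\]
The map $x\mapsto y(t,x)$ is a bi-Lipschitz diffeomorphism, and we use $(t,y)$ as new coordinates. The function $\Lambda$ is bounded, since $u_0\in\cD_R$ and $\Lambda_t$ is bounded. When $\cK$ is written in the new coordinates, the coefficient of $\partial_y^3$ is $a_3y_x^3=1$, and that of $\partial_y^2$ is $(a_3y_x^3)_x/y_x=0$. Therefore
\begin{equation}\label{eq:KL}
\cK=\partial_t+\partial_y^3+(\cK y)\partial_y=L+q\,\partial_y,\qquad q\in\cQ,
\end{equation}
where $\partial_t$ is now taken at fixed $y$.

Our new unknown is
\[
p=e^\Lambda u_{tx}=-e^\Lambda\partial_xF(U).
\]
From now on $\phi$ may also depend smoothly on $\Lambda$. As $\partial_xF(U)=a_3w_x+\phi U$, we have
\begin{equation}\label{eq:Up}
w_x=\phi p+\phi U,\qquad U_y=\phi p+\phi U,\qquad p=\phi U_y,
\end{equation}
and both $\Gamma_y$ and $\Theta_y$ have the form
\begin{equation}\label{eq:Gy}
\phi p^3+\phi Up^2+\phi Up+\phi U^2.
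\end{equation}

\begin{proposition}\label{prop:reduce}
If $\psi$ is a smooth solution of \eqref{eq:lin}, then $z=e^\Lambda\psi_x$ satisfies
\begin{equation}\label{eq:z}
\begin{aligned}
Lz={}&(\phi p^2+\phi pU+\phi U)z_y+(\phi p^2+\phi p+\phi U+\Theta)z\\
&+(\phi p+\phi U)\psi+e^\Lambda g_x.
\end{aligned}
\end{equation}
In particular this holds with $z=p$, $\psi=-F(U)=\phi U$ and $g=0$.
\end{proposition}

\begin{proof}
The function $\eta=\psi_x$ solves
\[
\cK\eta+\partial_x(a_2\eta_x)=g_x-\partial_x(a_1\eta+a_0\psi).
\]
For $E=e^\Lambda$, the Leibniz rule gives
\[
\cK(E\eta)=E\cK\eta+\eta\cK E+3\partial_x(a_3E_x\eta_x)-(\partial_xa_3)E_x\eta_x.
\]
Since $3a_3E_x=a_2E$, the third term equals $E\partial_x(a_2\eta_x)+a_2E_x\eta_x$. Hence
\begin{align*}
\cK z={}&\big((a_2-\partial_xa_3)\Lambda_x-a_1\big)(z_x-\Lambda_xz)+\big(E^{-1}\cK E-\partial_xa_1-a_0\big)z\\
&-E(\partial_xa_0)\psi+Eg_x.
\end{align*}
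Here $\Lambda_x=\phi U$, and by \eqref{eq:KI},
\[
E^{-1}\cK E=\cK\Lambda+3a_3\Lambda_x\Lambda_{xx}+a_3\Lambda_x^3+(\partial_xa_3)\Lambda_x^2\in\Theta+\cQ.
\]
Now \eqref{eq:z} follows from \eqref{eq:KL} and \eqref{eq:Up}. For the last statement, differentiate \eqref{eq:main} in $t$.
\end{proof}

\section{Linear Estimates}

We return to a general $\Gamma$ satisfying \eqref{hyp:G}. Implicit constants may now depend on $\|\Gamma\|_{L^\infty}$. Integrating \eqref{eq:kato} in time gives local smoothing.

\begin{lemma}\label{lem:kato}
If $\Omega_y\geq0$, then
\[
\cB(z_y,\Omega_y^{1/2})^2\lesssim\big(\|\Omega\|_{L^\infty}+\|\Omega_y\|_{L^\infty}+\|(\partial_t+\partial_y^3)\Omega\|_{L^1L^\infty}\big)[z]^2.
\]
\end{lemma}

Choosing a weight built from a second function gives bilinear estimates.

\begin{lemma}\label{lem:bil}
The following hold if $C_0$ is a sufficiently large absolute constant.

a) If $z$ has frequencies $N/2\leq|\xi|\leq2N$ and $\tilde z$ has frequencies $|\xi|\leq2N/C_0$, then
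\[
\cB(z,\tilde z)\lesssim N^{-1}[z][\tilde z].
\]

b) If $z$ and $\tilde z$ have frequencies within distance $h$ of $\xi_0$ and $\xi_1$ respectively, where $\xi_0,\xi_1\geq h$ and $|\xi_0-\xi_1|\geq C_0h$, then
\[
\cB(z,\tilde z)\lesssim|\xi_0^2-\xi_1^2|^{-1/2}[z][\tilde z].
\]
\end{lemma}

\begin{proof}
Write $\cB=\cB(z,\tilde z)$ and take $\Omega=\int_{-\infty}^y|\tilde z^r|^2$. Translating and integrating \eqref{eq:density}, we find
\[
L\Omega=3|\tilde z^r_y|^2+(\Gamma-\Gamma^r)|\tilde z^r|^2+\int_{-\infty}^{y+r}\big(\Gamma_y|\tilde z|^2+2\re(\bar{\tilde z}L\tilde z)\big).
\]
The last term is $O([\tilde z]^2)$ in $L^1L^\infty$. So \eqref{eq:kato} gives, uniformly in $r$,
\begin{equation}\label{est:mor}
\Big|\,\|z_y\tilde z^r\|_{L^2L^2}^2-\|z\tilde z_y^r\|_{L^2L^2}^2\Big|\lesssim[z]^2[\tilde z]^2+\cB^2.
\end{equation}

In case a), $z=N^{-1}k*z_y$ and $\tilde z_y=(N/C_0)\tilde k*\tilde z$, with kernels bounded in $L^1$ by an absolute constant. For large $C_0$, taking the supremum in $r$ gives
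\[
N^2\cB^2\lesssim[z]^2[\tilde z]^2+\cB^2.
\]
In case b), $z_y=i\xi_0z+hk*z$ with such a kernel, so
\[
\|z_y\tilde z^r\|_{L^2L^2}^2=\xi_0^2\|z\tilde z^r\|_{L^2L^2}^2+O(\xi_0h\cB^2)
\]
with an absolute constant, and similarly for the other term. Since $(\xi_0+\xi_1)h\leq|\xi_0^2-\xi_1^2|/C_0$, we get
\[
|\xi_0^2-\xi_1^2|\cB^2\lesssim[z]^2[\tilde z]^2+\cB^2.
\]
In both cases the last term is absorbed if the factor on the left is large. If it is not, then $N$ or $h$ is bounded, and the claim follows from Bernstein's inequality.
\end{proof}

The following Strichartz estimate is the main linear result. For $\Gamma=0$ it has the same gain of $\frac16$ of a derivative as the Airy flow.

\begin{proposition}\label{prop:str}
If $z$ has frequencies $N/2\leq|\xi|\leq2N$, where $N\geq2$, then
\begin{equation}\label{est:str}
N^{1/3}\|z\|_{L^5L^6}^2\lesssim\|z\|_X^2+N^{3/2}\cB(z,|\Gamma_y|^{1/2})^2.
\end{equation}
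\end{proposition}

\begin{proof}
Denote the right-hand side by $D$. By Proposition \ref{prop:energy} b) and complex conjugation, we may assume that the frequencies of $z$ are positive. Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$, and let $\Pi_j$ be the Fourier multiplier with symbol $\chi(\xi/h-j)$. We claim that
\begin{equation}\label{est:pieces}
\sum_j[\Pi_jz]^2\lesssim D\qquad\text{for }h\gtrsim N^{-1/2}.
\end{equation}

We have $L\Pi_jz=\Pi_jLz-[\Pi_j,\Gamma]z_y$. By Cauchy-Schwarz and Plancherel, the data and the term $\Pi_jLz$ contribute $O(\|z\|_X^2)$ to \eqref{est:pieces}. For the commutator, let $Q_n=[n/h,(n+1)/h)$. The kernel of $\Pi_j$ is $h\check\chi(hr)e^{ijhr}$. So Bessel's inequality, applied on each interval, gives
\[
\Big(\sum_j|\Pi_jf(y)|^2\Big)^{1/2}\lesssim h^{1/2}\sum_k\langle k\rangle^{-3}\|f\|_{L^2(Q_{n+k})},\qquad y\in Q_n.
\]
We use this with $f=z$ and with $f=(\Gamma-\Gamma(y))z_y$ to get
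\begin{multline*}
\sum_j\int_{Q_n}|\Pi_jz|\,\big|[\Pi_j,\Gamma]z_y\big|\,dy\\
\lesssim\sum_{k,l}\sum_{|i|\leq|l|}\langle k\rangle^{-3}\langle l\rangle^{-3}\|\Gamma_y\|_{L^1(Q_{n+i})}\|z\|_{L^2(Q_{n+k})}\|z_y\|_{L^2(Q_{n+l})}.
\end{multline*}
The differences between points of $Q_{n+i}$ and $Q_{n+k}$ fill an interval of length $2/h$ that is independent of $n$. Hence
\[
\int_0^T\sum_n\|\Gamma_y\|_{L^1(Q_{n+i})}\|z\|_{L^2(Q_{n+k})}^2\,dt\leq\frac2h\cB(z,|\Gamma_y|^{1/2})^2.
\]
The same holds for $z_y$, with an extra factor $O(N^2)$. By Cauchy-Schwarz, the commutators contribute $O\big(Nh^{-1}\cB(z,|\Gamma_y|^{1/2})^2\big)$. This proves \eqref{est:pieces}.

Now let $\dot S_\nu$ be the homogeneous projection to $\nu/2\leq|\xi|\leq2\nu$, where $\nu$ is dyadic and $N^{-1/2}\leq\nu\leq4N$. Take $h=\nu/(4C_0)$. Then $\dot S_\nu(\Pi_jz\,\overline{\Pi_kz})$ vanishes unless $C_0\leq|j-k|\leq9C_0$ and $jh,kh\sim N$. Lemma \ref{lem:bil} b) and \eqref{est:pieces} give
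\[
\big\|\dot S_\nu|z|^2\big\|_{L^2L^2}\lesssim(N\nu)^{-1/2}D.
\]
The same function is $O(D)$ in $L^\infty L^1$, and so it is $O((N\nu)^{-2/5}D)$ in $L^{5/2}L^{5/3}$. By Bernstein's inequality,
\[
\big\|\dot S_\nu|z|^2\big\|_{L^{5/2}L^3}\lesssim N^{-2/5}\nu^{-2/15}D.
\]
The sum over $\nu\geq N^{-1/2}$ is $O(N^{-1/3}D)$. The rest of $|z|^2$ has frequencies $O(N^{-1/2})$, so its $L^\infty L^3$ norm is $O(N^{-1/3}\|z\|_{L^\infty L^2}^2)$. This proves \eqref{est:str}.
\end{proof}

Next we control the last term of \eqref{est:str} when $\Gamma_y$ has the form \eqref{eq:Gy}, and estimate the first order terms of \eqref{eq:z}.

\begin{proposition}\label{prop:multi}
Let $U$ and $p$ be smooth functions such that
\begin{gather}
\|\Gamma\|_{L^\infty}+\|U\|_{L^\infty H^{5/4}}+\|p\|_{X^{1/4}}+\|p\|_{L^{9/2}B^{5/12}_{6,2}}\lesssim1,\label{hyp:1}\\
|\Gamma_y|\lesssim|p|^3+|U||p|+|U|^2,\label{hyp:2}\\
\cB(z_y,|U|)\lesssim\|z\|_X\quad\text{for all }z.\label{hyp:3}
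\end{gather}
Put $A_\tau=1+\|U\|_{L^\infty H^{1+\bar\tau}}+\|p\|_{X^{\bar\tau}}$. Then, with constants depending only on $\tau$ and the constants above,
\begin{gather}
\|z\|_{L^5B^{\tau+1/6}_{6,2}}\lesssim\|z\|_{X^\tau},\qquad\|p\|_{L^5\cM^\tau}\lesssim A_\tau,\label{est:S}\\
\|Uz_y\|_{L^2L^2}+\|p^2z_y\|_{L^{10/7}L^2}\lesssim\|z\|_{X^0},\label{est:low}\\
\|Up_y\|_{L^2H^\tau}+\|p^2p_y\|_{L^{10/7}H^\tau}\lesssim A_\tau.\label{est:high}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{est:S}, the piece $z_1$ is handled by Bernstein's inequality. Let $N\geq2$, normalize $\|z_N\|_X=1$, and put $\sigma=N^{1/6}\|z_N\|_{L^5L^6}$, which is finite. Since $\|p_{\ll N}\|_{L^\infty}\lesssim N^{1/2}$, \eqref{hyp:2} and Young's inequality give
\[
|\Gamma_y|\lesssim N^{1/2}\big(|p_{\ll N}|^2+|U|^2\big)+N^{-3/2}+|p_{\gtrsim N}|^3.
\]
By Lemma \ref{lem:bil} a) and \eqref{hyp:3}, we have $\cB(z_N,p_{\ll N})+\cB(z_N,|U|)\lesssim N^{-1}$. By H\"older's inequality,
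\[
\cB(z_N,|p_{\gtrsim N}|^{3/2})^2\leq\|p_{\gtrsim N}\|_{L^{9/2}L^6}^3\|z_N\|_{L^\infty L^2}^{1/2}\|z_N\|_{L^5L^6}^{3/2}\lesssim N^{-5/4}N^{-1/4}\sigma^{3/2}.
\]
So \eqref{est:str} reads $\sigma^2\lesssim1+\sigma^{3/2}$, and $\sigma\lesssim1$. Minkowski's inequality gives the first bound in \eqref{est:S}, and Bernstein's inequality then gives the second.

We prove \eqref{est:low} and \eqref{est:high} together, taking either $\tau=0$, or $\tau\geq\frac14$ and $z=p$. First write
\[
Uz_y=\sum_NU_{\ll N}\partial_yz_N+\sum_NU_N\partial_yz_{\lesssim N}.
\]
By \eqref{hyp:3} and \eqref{est:balls}, the first sum is $O(\|z\|_{X^\tau})$ in $L^2H^\tau$. At fixed time,
\[
\|U_N\partial_yz_{\lesssim N}\|_{L^2}\leq\|U_N\|_{L^3}\|\partial_yz_{\lesssim N}\|_{L^6}\lesssim N\|U_N\|_{L^2}\|z\|_{B^{1/6}_{6,2}}.
\]
So the second sum is $O(A_\tau\|z\|_{X^0})$ in $L^5H^{\bar\tau}$.

For the cubic term we use the decomposition
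\begin{equation}\label{eq:tri}
p^2z_y=pG+\sum_Np_{\sim N}p_{\ll N}\partial_yz_N+\sum_NH_N,
\end{equation}
where
\[
G=\sum_N\big(p_{\ll N}\partial_yz_N+p_N\partial_yz_{\ll N}\big),\qquad H_N=p_{\gtrsim N}p_{\sim N}\partial_yz_N.
\]

\textbf{Unbalanced interactions.} Lemma \ref{lem:bil} a) and \eqref{est:balls} give
\begin{equation}\label{est:G}
\|G\|_{L^2H^\tau}\lesssim\|z\|_{X^\tau}+\|p\|_{X^\tau}\|z\|_X.
\end{equation}
The bound for $pG$ in $L^{10/7}H^\tau$ follows from \eqref{est:prod} and \eqref{est:S}. Similarly,
\[
\|p_{\sim N}p_{\ll N}\partial_yz_N\|_{L^{10/7}H^\tau}\lesssim N^\tau\|p_{\sim N}\|_{L^5L^\infty}\|z_N\|_X\lesssim N^{-1/4}\|z\|_{X^\tau},
\]
which is summable.

\textbf{Balanced interactions.} Let $P(t)=\|p(t)\|_{B^{5/12}_{6,2}}$, so that $\|P\|_{L^5}\lesssim1$. For $\tau=0$ we place each factor in $L^6$:
\begin{equation}\label{est:H}
\sum_N\|H_N\|_{L^2}\lesssim P\sum_NN^{5/12}\|p_{\sim N}\|_{L^6}\,N^{1/6}\|z_N\|_{L^6}\lesssim P^2\|z\|_{B^{1/6}_{6,2}}.
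\end{equation}
For $z=p$ we write $\sum_NH_N=\sum_Kp_K\sum_{N<C_0K}p_{\sim N}\partial_yp_N$. The inner sum is $O(K^{1/6}P^2)$ in $L^3$, so by \eqref{est:balls},
\[
\Big\|\sum_NH_N\Big\|_{H^\tau}\lesssim P^2\|p\|_{B^{\tau+1/6}_{6,2}}.
\]
In both cases \eqref{est:S} gives the required bound, even in $L^{5/3}H^\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The reflection $(t,x)\mapsto(-t,-x)$ preserves our hypotheses, so we consider only $t\geq0$. We begin with the a priori estimates.

\begin{proposition}\label{prop:apriori}
For every $R$ there exists $T_R\in(0,1]$ with the following property. Let $u$ be a smooth solution on $[0,T]$, $T\leq T_R$, with $u_0\in\cD_R$ and $\inf a_3>0$. Then $u(t)\in\cD_{C(R)}$ and, for all integers $k\geq5$,
\begin{equation}\label{est:tame}
\|u\|_{L^\infty H^k_x}\leq C(R,k)(1+\|u_0\|_{H^k}).
\end{equation}
Moreover, smooth solutions of \eqref{eq:lin} satisfy
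\begin{equation}\label{est:linH1}
\|\psi\|_{L^\infty H^1_x}\leq C(R)\big(\|\psi(0)\|_{H^1_x}+\|g\|_{L^1H^1_x}\big).
\end{equation}
\end{proposition}

\begin{proof}
We use the notation of Section 3. Norms are taken in $y$ unless marked otherwise.

\textbf{Step 1. Fixed time estimates.} In this step constants depend only on the regularity index and on bounds for
\begin{equation}\label{eq:control}
\|U\|_{L^2\cap L^\infty},\qquad\|1/a_3\|_{L^\infty},\qquad\|\Lambda\|_{L^\infty},\qquad\|p\|_{L^2}.
\end{equation}
By \eqref{eq:Up}, these control $\|U\|_{H^1}$. Since $\Lambda_y$ is a function of $U$, \eqref{est:prod} gives
\begin{equation}\label{est:phi}
\|\phi\|_{\cM^\tau}\lesssim1+\|U\|_{\cM^\tau}\lesssim1+\|U\|_{H^{\bar\tau+1/2}}.
\end{equation}
We insert this in \eqref{eq:Up}, and absorb the lower order norm of $U$ by interpolation, to get
\begin{equation}\label{est:ell}
1+\|U\|_{H^{1+\tau}}\sim1+\|p\|_{H^\tau}.
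\end{equation}
We also have
\begin{equation}\label{est:xy}
\|U\|_{H^r_y}\sim\|u\|_{H^{3+r}_x}\qquad\text{for }r=\tfrac54\text{ and }r=1,2,3,\dots.
\end{equation}
For integer $r$ this follows by expanding $\partial_y^rU=(a_3^{1/3}\partial_x)^rU$, and the inverse relation, and using the Gagliardo-Nirenberg inequality between $L^\infty$ and $H^r$. For $r=\frac54$, note that $H^{1/4}$ is preserved by bi-Lipschitz changes of variable and by multiplication by $a_3^{\pm1/3}\in1+H^1$, by interpolation between $L^2$ and $H^1$.

\textbf{Step 2. Estimates under a bootstrap hypothesis.} Suppose that
\begin{equation}\label{hyp:boot}
\begin{gathered}
\|1/a_3\|_{L^\infty}+\|\Lambda\|_{L^\infty}+\|U\|_{L^\infty H^{5/4}}+\|p\|_{X^{1/4}}\leq M,\\
\|p\|_{L^{9/2}B^{5/12}_{6,2}}\leq1.
\end{gathered}
\end{equation}
Constants may now depend on $M$, and $T$ is small depending on $M$. Since $H^{1/4}\subset L^3$, each of the three functions $\Gamma_f$ is $O(1)$. From \eqref{eq:Gy} we get \eqref{hyp:2} and $\|\Gamma_y\|_{L^1L^\infty}\lesssim T^{1/3}$. So \eqref{hyp:G} and \eqref{hyp:1} hold.

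Average the formula for $\partial_tI_f$ in \eqref{def:I} against a unit bump function in $x$, and integrate by parts once. The result is $O(1)$, uniformly in the position of the bump. As $\partial_xI_f=f(U)$, it follows that
\begin{equation}\label{est:If}
|I_f(t,x)-I_f(0,x)|\leq2\|f(U)\|_{L^\infty}+C(M)T.
\end{equation}
In particular $\Omega=O(1)$. We have $\Omega_y\sim|U|^2$, and by \eqref{eq:KI} and \eqref{eq:KL},
\[
(\partial_t+\partial_y^3)\Omega=\cK\Omega-(\cK y)\Omega_y=O(1+p^2).
\]
So Lemma \ref{lem:kato} gives \eqref{hyp:3}, and Proposition \ref{prop:multi} applies.

By \eqref{est:prod}, \eqref{est:S} and \eqref{est:phi}, every expression $\phi p^j$ with $0\leq j\leq3$ is $O(A_\tau)$ in $L^{5/3}\cM^\tau$. This covers $\Gamma_y$, $\Theta_y$, and hence also the bounded function $\Theta$. We now estimate the right-hand side of \eqref{eq:z} in $L^{10/7}H^\tau$ using \eqref{est:prod}. For the first order terms we use \eqref{est:low} and \eqref{est:high}, regarding $\phi p\in L^5\cM^\tau$ as the coefficient in $\phi pUz_y$. Recalling that $A_0\lesssim1$, H\"older's inequality in time and \eqref{est:energy} give
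\begin{equation}\label{est:p}
\|p\|_{X^\tau}\leq C_\tau\|p(0)\|_{H^\tau}+C(M,\tau)T^{3/10}A_\tau,\qquad\tau\geq\tfrac14,
\end{equation}
where $C_\tau$ does not depend on $M$. For $z=e^\Lambda\psi_x$ they give
\begin{equation}\label{est:z}
\|z\|_{X^0}\lesssim\|\psi(0)\|_{H^1_x}+\|g\|_{L^1H^1_x}+T^{3/10}\big(\|z\|_{X^0}+\|\psi\|_{L^\infty L^2}\big).
\end{equation}

\textbf{Step 3. Closing the bootstrap.} The equation gives $\|u(t)-u_0\|_{L^2_x}\lesssim T$. Interpolating with the $H^4_x$ bound, we get $\|U(t)-U_0\|_{L^2_x\cap L^\infty_x}\lesssim T^{1/10}$. So if $T$ is small depending on $M$ and $R$, the first two quantities in \eqref{eq:control} are bounded in terms of $R$ alone. By \eqref{est:If} the same holds for $\|\Lambda\|_{L^\infty}$, and by \eqref{est:p} for $\|p\|_{X^{1/4}}$. By \eqref{est:ell} it then holds for $\|U\|_{L^\infty H^{5/4}}$. Finally, \eqref{est:S} gives
\[
\|p\|_{L^{9/2}B^{5/12}_{6,2}}\lesssim T^{1/45}.
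\]
Choosing first $M=M(R)$ and then $T_R$, we recover \eqref{hyp:boot} with $M/2$ and $1/2$ on the right. The left-hand sides are continuous in $T$, and \eqref{hyp:boot} holds for small $T$. So it holds for all $T\leq T_R$. By \eqref{est:xy} and the bound on $\Lambda$, we have $u(t)\in\cD_{C(R)}$.

\textbf{Step 4. Higher regularity.} Let $\tau=k-4$. The estimate \eqref{est:p} holds on every subinterval of $[0,T]$, and $A_\tau\lesssim1+\|p\|_{X^\tau}$ by \eqref{est:ell}. On subintervals of length $\delta(R,k)$ we can therefore absorb the last term. Iterating and using \eqref{est:ell} and \eqref{est:xy}, we obtain \eqref{est:tame}.

\textbf{Step 5. The linearized equation.} In view of \eqref{est:z}, it remains to control the low frequencies of $\psi$. Let $\varphi=\varphi(x)$ with $\|\varphi\|_{H^2}\leq1$. Integrating by parts in \eqref{eq:lin} gives
\begin{align*}
\frac d{dt}\int\psi\varphi\,dx={}&\int(\partial_xa_3-a_2)\varphi\,\psi_{xx}\,dx\\
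&-\int\big((a_3\varphi_x)_x+a_1\varphi\big)\psi_x\,dx+\int(g-a_0\psi)\varphi\,dx.
\end{align*}
The second line is $O(\|\psi\|_{H^1_x}+\|g\|_{L^2_x})$. In the first line, $\partial_xa_3-a_2$ is bounded in $L^\infty L^2$, and $|\psi_{xx}|\lesssim|z_y|+|z|$. Lemma \ref{lem:kato}, with the weight $\tanh y$, shows that
\[
\sup_n\|z_y\|_{L^2([0,T]\times[n,n+1])}\lesssim\|z\|_X.
\]
By \eqref{est:If}, $|y(t,x)-y(0,x)|\lesssim1$. So the strip $n\leq y\leq n+1$ is contained in a set $\{x\in J_n\}$, where the intervals $J_n$ have length $\sim1$ and bounded overlap. Hence
\[
\|\varphi z_y\|_{L^2L^2}^2\lesssim\sum_n\|\varphi\|_{L^\infty(J_n)}^2\|z\|_X^2\lesssim\|z\|_X^2.
\]
By duality,
\[
\|\psi\|_{L^\infty H^{-2}_x}\lesssim\|\psi(0)\|_{L^2_x}+\|g\|_{L^1L^2_x}+T^{1/2}\big(\|z\|_X+\|\psi\|_{L^\infty H^1_x}\big).
\]
Since $\|\psi\|_{H^1_x}\lesssim\|\psi\|_{H^{-2}_x}+\|z\|_{L^2}$, adding this to \eqref{est:z} and decreasing $T_R$ proves \eqref{est:linH1}.
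\end{proof}

In the rest of this section all norms are taken in $x$.

\subsection{Existence of smooth solutions}\label{sec:smooth}
We follow the method of \cite{AAW}. Some details are needed because $uu_{xx}$ is excluded there.

\begin{lemma}\label{lem:smooth}
If $u_0\in\cD_R\cap H^\infty$, there is a smooth solution with $a_3\geq1/(2R)$ on a time interval depending only on $R$ and a bound for $\|u_0\|_{H^{10}}$.
\end{lemma}

\begin{proof}
For $0<\eps\leq1$, the semilinear parabolic equation $u_t+F(U)+\eps\partial_x^4u=0$ has a smooth solution for as long as its $H^{10}$ norm stays bounded. Suppose that $\|u\|_{H^{10}}\leq A$ and $a_3\geq1/(2R)$ on $[0,T]$, and let constants depend on $A,R,k$ but not on $\eps$. Then $U_t$ is bounded in $L^2\cap L^\infty$, and
\[
\int_0^xu_t=-\big[u_{xx}+\eps u_{xxx}\big]_0^x+O(\|U\|_{L^2}^2)=O(1).
\]
Expanding $\mu$ as in \eqref{eq:miz}, we see that $\partial_t\int_0^x\mu(U)=O(1)$. So for the weight
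\[
\omega=a_3^{2k/3-1}\exp\Big(\frac23\int_0^x\mu(U)\Big)
\]
we have $\partial_t\log\omega=O(1)$, while $|\log\omega|\leq C(R,k)$ at $t=0$.

For $k\geq10$, the Leibniz rule and the Gagliardo-Nirenberg inequality show that $z=\partial_x^ku$ satisfies
\[
z_t+a_3z_{xxx}+b_2z_{xx}+b_1z_x+\eps\partial_x^4z=r,\qquad b_2=a_2+k\partial_xa_3,
\]
with $\|b_1\|_{W^{1,\infty}}\lesssim1$ and $\|r\|_{L^2}\lesssim\|u\|_{H^k}$. Multiply by $2\omega z$ and integrate by parts. The $\eps$ term contributes at most $C\|z\|_{L^2}^2$ to $\frac d{dt}\int\omega z^2$. In the other terms the coefficient of $z_x^2$ is $2\omega b_2-3(\omega a_3)_x=0$. Therefore
\[
\frac d{dt}\int(u^2+\omega z^2)\,dx\lesssim\|u\|_{H^k}^2.
\]
Taking $k=10$, we improve both assumptions if $A=C(R)(1+\|u_0\|_{H^{10}})$ and $T$ is small. Gronwall's inequality then bounds every $H^k$ norm on $[0,T]$, uniformly in $\eps$. A subsequence converges as $\eps\to0$, locally uniformly with all $x$-derivatives, to the required solution.
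\end{proof}

By Proposition \ref{prop:apriori}, the lemma can be applied repeatedly with a fixed time step. So every $u_0\in\cD_R\cap H^\infty$ has a smooth solution on $[0,T_R]$.

\subsection{Uniqueness and Lipschitz dependence}\label{sec:lip}
Let $u$ be such a solution and $\tilde u$ any other smooth solution. Then $\psi=\tilde u-u$ solves \eqref{eq:lin} with
\[
\|g\|_{H^1}\lesssim\|\psi\|_{H^4}^2\leq\|\psi\|_{H^1}^{3/2}\|\psi\|_{H^{13}}^{1/2}.
\]
By \eqref{est:linH1},
\[
\|\psi(t)\|_{H^1}\leq C(R)\|\psi(0)\|_{H^1}+C'\int_0^t\|\psi\|_{H^1}^{3/2}\,dt',
\]
where $C'$ depends on $R$ and the $L^\infty H^{13}$ norms of $u$ and $\tilde u$. This proves uniqueness of smooth solutions. It also shows that
\begin{equation}\label{est:infinitesimal}
\|\psi\|_{L^\infty H^1}\leq2C(R)\|\psi(0)\|_{H^1}
\end{equation}
whenever $\|\psi(0)\|_{H^1}$ is small depending on $C'$ and $R$.

Now let $u_0,\tilde u_0\in\cD_R\cap H^\infty$ with $\|u_0-\tilde u_0\|_{H^1}\leq\delta(R)$. By interpolation they are close in $W^{3,\infty}$. So by \eqref{eq:miz}, the segment joining them lies in $\cD_{R'}$ for some $R'=R'(R)$. Along the segment the solutions are uniformly bounded in $H^{13}$, by \eqref{est:tame}. We cut it into short pieces and apply \eqref{est:infinitesimal} to each one. This gives \eqref{est:lip} on $[0,T_{R'}]$, with a constant depending only on $R$. If $\|u_0-\tilde u_0\|_{H^1}>\delta(R)$, then \eqref{est:lip} follows from the boundedness of the two solutions.

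\subsection{Rough data}\label{sec:rough}
We use the Bona-Smith argument \cite{BS} with Tao's frequency envelopes \cite{T}. Let $u_0\in\cD_R\cap H^s$ with $s\geq\frac{17}4$. Convolution with an $L^1$ kernel preserves the boundedness of primitives. So by \eqref{eq:miz}, $S_{\leq N}u_0\in\cD_{R'}$ for $N\geq N_0(R)$. The corresponding solutions $u^N$ exist, and satisfy \eqref{est:lip} and \eqref{est:tame}, on an interval depending only on $R$. Put
\[
c_N=N^{-1/2}+\sum_K\min\Big\{\frac KN,\frac NK\Big\}^{1/2}K^s\|S_Ku_0\|_{L^2},
\]
so that $(c_N)\in l^2$, and fix an integer $k\geq s+1$. The differences $d^N=u^{2N}-u^N$ satisfy
\[
\|d^N\|_{L^\infty H^1}\lesssim N^{1-s}c_N,\qquad\|d^N\|_{L^\infty H^k}\lesssim N^{k-s}c_N.
\]
Hence $K^s\|S_Kd^N\|_{L^\infty L^2}\lesssim\min\{K/N,N/K\}c_N$. By Schur's test, $u^N$ converges in $C([0,T],H^s)$ to a solution $u$, and
\begin{equation}\label{est:tail}
\|u-u^N\|_{L^\infty H^s}^2\lesssim\sum_{K\geq N}c_K^2.
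\end{equation}
The estimate \eqref{est:lip} and the inclusion $u(t)\in\cD_C$ pass to the limit. For smooth data, \eqref{est:lip} shows that $u$ is the smooth solution.

Suppose finally that a sequence in $\cD_R$ converges to $u_0$ in $H^s$. The associated sequences $(c_N)$ converge in $l^2$, so the right-hand side of \eqref{est:tail} is uniformly small for large $N$. For fixed $N$, the solutions with truncated data converge in $L^\infty H^1$ and are bounded in $L^\infty H^k$, so they converge in $L^\infty H^s$. This proves a), and completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:sharp}}

Kenig-Ponce-Vega \cite{KPV3} used breathers to show that the mKdV flow is not uniformly continuous below $H^{1/4}$. We transfer their example to \eqref{eq:main} by the classical link between the mKdV equation and the Wadati-Konno-Ichikawa equation \cite{WKI}
\begin{equation}\label{eq:wki}
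w_t+\partial_x^3\Big(\frac w{\sqrt{1+w^2}}\Big)=0.
\end{equation}

Let $N$ be large, $N^{-1}\leq\lambda\leq1$ and $\eps=\lambda/N$. Put
\begin{gather*}
A=N\big(y+(N^2-3\lambda^2)t\big),\qquad B=\lambda\big(y+(3N^2-\lambda^2)t\big),\\
\theta=4\arctan\Big(\eps\frac{\sin A}{\cosh B}\Big).
\end{gather*}
This is the breather solution of $\theta_t+\theta_{yyy}+\frac12\theta_y^3=0$ (see \cite{W,KPV3}). Define
\[
x=y-\frac\eps NH,\qquad H=\frac4{1+\eps^2}\cdot\frac{\sinh B\cosh B-\eps\sin A\cos A}{\cosh^2B+\eps^2\sin^2A}.
\]
Differentiating gives
\[
x_y=1-\frac{8\eps^2\sin^2A\cosh^2B}{(\cosh^2B+\eps^2\sin^2A)^2}=\cos\theta.
\]
Also $x_t=\theta_{yy}\sin\theta-\frac12\theta_y^2\cos\theta$, because the two sides have the same $y$-derivative and vanish at infinity. Regard $w=\tan\theta$ as a function of $(t,x)$. Then
\[
w_t=-\frac{\theta_{yyy}+\theta_y\theta_{yy}\tan\theta}{\cos^2\theta}=-\Big(\frac1{\cos\theta}\partial_y\Big)^3\sin\theta,
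\]
which is \eqref{eq:wki}.

Let $A'$, $B'$ be defined like $A$, $B$, with $x$ in place of $y$. Then $(A',B')=(A-\eps H,B-\eps^2H)$. The function $H(A,B,\eps)$ is bounded with all its derivatives, and is $\pi$-periodic in $A$. Inverting this map for small $\eps$, we find
\[
w=\eps W(A',B',\eps),\qquad W(A',B',0)=4\sin A'/\cosh B'.
\]
Here $W$ changes sign under $A'\mapsto A'+\pi$, and all its derivatives decay exponentially in $B'$, uniformly in $\eps$.

The moments $\int x^jw\,dx$, $j=0,1,2$, are conserved by \eqref{eq:wki}. After time $\pi/(2N(N^2+\lambda^2))$, the function $w$ has become a translate of $-w$. It follows, successively for $j=0,1,2$, that these moments vanish. So $w=u_{xxx}$ for a Schwartz function $u$, which solves \eqref{eq:main}.

To estimate $u$, consider any profile $G(A',B')=\sum_{n\text{ odd}}G_n(B')e^{inA'}$ with the same bounds as $W$. After a translation in $x$, its Fourier transform has the form
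\[
\sum_{n\text{ odd}}e^{in\vartheta}\lambda^{-1}\widehat{G_n}\Big(\frac{\xi-nN}\lambda\Big).
\]
On $|\xi|\leq N/2$, this function and its derivatives are $O(N^{-m})$ for every $m$. So if the first three moments of $G$ in $x$ vanish, then for every real $r$,
\begin{equation}\label{est:packet}
\|\partial_x^{-3}G\|_{H^r}\lesssim N^{r-3}\lambda^{-1/2}.
\end{equation}
If $\|G_1\|_{L^2}\gtrsim1$, the frequencies near $N$ give the reverse inequality.

We may assume $s>4$. Take $\lambda=N^{-1/2+\eta}$ with $0<\eta<\frac{17}4-s$. Then $\|u(0)\|_{H^s}\lesssim N^{s-17/4+\eta/2}\to0$. At fixed $(t,x,N)$ we have
\[
\lambda\partial_\lambda w=\eps\big(W+\eps W_\eps+B'W_{B'}-2\lambda^3tW_{B'}-6N\lambda^2tW_{A'}\big),
\]
and the first three moments of this function vanish. For $t\neq0$ the last term dominates, as $N\lambda^2=N^{2\eta}\to\infty$. By \eqref{est:packet} and its converse,
\[
\|\partial_\lambda u(t)\|_{H^r}\gtrsim_tN^{2\eta}\|\partial_\lambda u(0)\|_{H^r}.
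\]
The theorem follows by comparing $u$ with the solution for a sufficiently close value of $\lambda$, and letting $N\to\infty$.\qed

\section{Proof of Theorem \ref{thm:quasi}}

\subsection{Reduction}
Equation \eqref{eq:quasi} can be written as
\[
u_t=\partial_x^3\phi(u)+\partial_x(\phi(u)u_x^2)+\phi(u)u_x^3+\phi(u)u_x,
\]
and this is how it is understood for rough $u$. The right-hand side is continuous from $H^{5/4}$ to $H^{-2}$, and bounded on bounded sets. So a solution that is bounded in $H^{5/4}$ stays uniformly close to $u_0$ in $L^\infty$ for a short time. We may therefore assume that the coefficients are defined on $\R$, with $\alpha>0$ and with $\alpha',\beta,\gamma,\kappa$ compactly supported.

After a rescaling and a Galilean transformation, $\alpha(0)=1$ and $\kappa(0)=0$. We then replace $u$ by $\Phi(u)$, where $\Phi(0)=0$ and $\Phi''/\Phi'=(\beta-\alpha')/(3\alpha)$. This gives an equation of the same form with $\beta=\alpha'$, that is,
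\[
\cK u+\gamma(u)u_x^3+\kappa(u)u_x=0,\qquad\cK=\partial_t+\partial_x\alpha(u)\partial_x^2.
\]
In place of Lemma \ref{lem:law}, the chain rule gives
\[
\cK f(u)=\partial_x\Big(\tfrac32\alpha f''u_x^2-\int_0^uf'\kappa\Big)-\big(\tfrac12(\alpha f'')'+f'\gamma\big)u_x^3.
\]
We define $y=I_f$ by \eqref{def:I} with $f=\alpha^{-1/3}$. By the first equalities in \eqref{eq:KI} and \eqref{eq:KL}, the function $v(t,y)=u(t,x)$ solves
\begin{equation}\label{eq:v}
Lv+b(v)v_y^3+e(v)v_y=0,\qquad\Gamma=\int_{-\infty}^yc(v)v_y^3,
\end{equation}
where $b,c,e\in C^\infty(\R)$ and $e(0)=0$.

\subsection{Estimates}
Put $U=v$ and $p=v_y$. Then
\[
Lp=-(3bp^2+e)p_y-\big((b'+c)p^3+e'p\big)p.
\]
We repeat Steps 2--4 of Proposition \ref{prop:apriori} under the bootstrap hypothesis
\[
\|v\|_{L^\infty L^2}+\|p\|_{X^{1/4}}\leq M,\qquad\|p\|_{L^{9/2}B^{5/12}_{6,2}}\leq1.
\]
The bound \eqref{hyp:2} is immediate. For \eqref{hyp:3} we take $\Omega=\int_{-\infty}^yv^2$, which satisfies $(\partial_t+\partial_y^3)\Omega=3p^2+O(1)$ by \eqref{eq:density}. The zeroth order coefficient is $O(A_\tau)$ in $L^{5/3}\cM^\tau$ as before, so \eqref{est:p} holds. Since $\frac d{dt}\|v\|_{L^2}^2=O(1)$, the bootstrap closes on an interval depending only on $\|v(0)\|_{H^{5/4}}$. We obtain \eqref{est:tame} for $v$, for all $k\geq2$.

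These bounds control the $H^k_x$ norms of $u$ as in \eqref{est:xy}, and $F_{02}(0)=0$ for \eqref{eq:quasi}. So Lemma \ref{lem:smooth} provides smooth solutions on this interval. Every $v(0)\in H^\infty$ arises from some $u_0\in H^\infty$ (see Lemma \ref{lem:comp} below).

The linearization of \eqref{eq:v} is
\begin{gather*}
Lz=-(3bp^2+e)z_y-(b'p^3+e'p)z-p\dot\Gamma+g,\\
\dot\Gamma=\int_{-\infty}^y\big(3cp^2z_y+c'p^3z\big).
\end{gather*}
Only the term containing $\dot\Gamma$ is new.

\begin{lemma}
We have $\|\dot\Gamma\|_{L^{5/3}L^\infty}\lesssim\|z\|_{X^0}$.
\end{lemma}

\begin{proof}
Normalize $\|z\|_{X^0}=1$. By \eqref{est:S}, $p^3z$ is bounded in $L^{5/3}L^1$. For $p^2z_y$ we use \eqref{eq:tri}. Its first two terms are bounded in $L^2L^1$, by \eqref{est:G}, Lemma \ref{lem:bil} a) and $\|p_{\sim N}\|_{L^\infty L^2}\lesssim N^{-1/4}$. By Bernstein's inequality, the same is true of $H_N$ for $N\lesssim1$. For large $N$ we split $H_N$ at frequency $\delta N$, where $\delta>0$ is small compared with $C_0^{-1}$.

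The high frequency part equals $\partial_yh_N$, where $\|h_N\|_{L^2\cap L^\infty}\lesssim\|H_N\|_{L^2}$. Its contribution is
\[
\int_{-\infty}^yc(v)\partial_yh_N=c(v)h_N-\int_{-\infty}^yc'(v)p\,h_N=O(\|H_N\|_{L^2}),
\]
and we can sum using \eqref{est:H}.

In the low frequency part, the three input frequencies are comparable to $N$ and their sum is at most $2\delta N$ in modulus. So the largest of their moduli exceeds each of the other two by a fixed multiple of $N$. We cut each factor into $O(1)$ pieces, supported on frequency intervals whose length is a small multiple of $N$. By Proposition \ref{prop:energy} b), the pieces obey the same bounds in $X$. In each product that contributes, Lemma \ref{lem:bil} b) applies, after conjugation, to two of the factors and gains $N^{-1}$. Placing the third factor in $L^\infty L^2$, we get
\[
\|S_{\leq\delta N}H_N\|_{L^2L^1}\lesssim N\cdot N^{-1}\cdot N^{-1/2},
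\]
which is summable.
\end{proof}

Together with \eqref{est:low} and \eqref{est:energy}, the lemma gives
\[
\|z\|_{L^\infty L^2}\lesssim\|z(0)\|_{L^2}+\|g\|_{L^1L^2}
\]
for small $T$. The nonlinearity of \eqref{eq:v}, including the term $\Gamma v_y$, is a $C^2$ map from $H^2$ to $L^2$ with derivatives bounded on bounded sets. So the difference $z$ of two smooth solutions solves the linearized equation with $\|g\|_{L^2}\lesssim\|z\|_{L^2}^{3/2}\|z\|_{H^8}^{1/2}$. The arguments of Sections \ref{sec:lip} and \ref{sec:rough} now apply, with $L^2$ in place of $H^1$ and balls of $H^{5/4}$ in place of $\cD_R$. They show that on such a ball the solution map of \eqref{eq:v} extends continuously from $H^s$ to $C([0,T],H^s)$, for every $s\geq\frac54$.

\subsection{Return to the original variables}

\begin{lemma}\label{lem:comp}
Let $s\geq1$ and let $f\in C^\infty(\R)$ be positive. For $u\in H^s$, define $v$ by $v(\int_0^xf(u))=u(x)$. Then $u\mapsto v$ is a homeomorphism of $H^s$, and both it and its inverse preserve bounded sets.
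\end{lemma}

\begin{proof}
The inverse map has the same form with $1/f$ in place of $f$, so we need only treat $u\mapsto v$. We have $v=u\circ x$, where $x(y)$ is bi-Lipschitz and $x'=1/f(v)$. In particular $v\in H^1$. If $v\in H^k$ for an integer $k\geq1$, the chain rule and interpolation show that composition with $x$ is bounded on $H^r$ for $0\leq r\leq k+1$. By induction this holds with $k=\lfloor s\rfloor$, and $v\in H^s$. All bounds are uniform for $u$ in a bounded set.

If $u_n\to u$ in $H^s$, then $x_n\to x$ locally uniformly. For $\varphi\in C_c^\infty$ it follows that $\varphi\circ x_n\to\varphi\circ x$ in $L^2$, and hence in $H^s$ by interpolation with $H^{k+1}$. Approximating $u$ by such functions $\varphi$ and using the uniform bounds, we get $u_n\circ x_n\to u\circ x$ in $H^s$.
\end{proof}

The lemma recovers $u(t)$ continuously from $v(t)$, up to the translation by $x(t,0)$. To recover that, fix $\chi\in C_c^\infty$ with $\int\chi=1$. For smooth solutions, \eqref{def:I} gives
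\[
\frac d{dt}\int x(t,y)\chi(y)\,dy=\int\big(\phi(v)v_{yy}+\phi(v)v_y^2+\phi(v)+\phi(v)\Gamma\big)\chi\,dy.
\]
After one integration by parts, the right-hand side is a continuous function of $v\in H^{5/4}$. So is $\int x(t,y)\chi(y)\,dy-x(t,0)$, because $x_y=\alpha(v)^{1/3}$. Hence $x(t,0)$ depends continuously on $v\in C([0,T],H^{5/4})$.

Thus the solution map of \eqref{eq:quasi} extends continuously from smooth data to $H^s$, for every $s\geq\frac54$, and the limits solve the equation. Smooth solutions are unique by Theorem \ref{thm:main}, and negative times follow by reflection.\qed

\end{document}
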